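\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bU}{\mathbf{U}}
\newcommand{\Ui}{\mathbf{U}^\imath}
\newcommand{\Uidot}{\dot{\mathbf{U}}^\imath}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ainf}{\mathbf{A}_\infty}
\newcommand{\wb}{w_\bullet}
\newcommand{\Is}{I_\circ^{\tau,\bullet}}
\newcommand{\Qq}{\mathbb{Q}(q)}

\begin{document}

\title{Stability of $\imath$canonical bases of Kac-Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

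\begin{abstract}
  We give a short proof of Bao and Wang's stability conjecture for $\imath$canonical bases.
  It uses no classification and applies to all symmetrizable Kac-Moody types, so it includes Watanabe's theorem for locally finite types.
  The main step is an estimate at $q=\infty$ for the invariant linear form on a highest weight module, which follows by induction from formulas for quantum $\mathfrak{sl}_2$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Quantum symmetric pairs}
Let $\bU$ be the quantum group of a Cartan datum $I$.
To an admissible pair $(I_\bullet,\tau)$ and a choice of parameters, Letzter \cite{Let99} and Kolb \cite{Kol14} attach a coideal subalgebra $\Ui \subseteq \bU$, called an $\imath$quantum group.
The pair $(\bU,\Ui)$ quantizes a Kac-Moody algebra together with the fixed points of an involution.

\subsection{The constructions of Lusztig and Bao-Wang}
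Lusztig \cite{Lus92} obtained the canonical basis of the modified quantum group from a projective system of tensor products, whose transition maps send each canonical basis element to a canonical basis element or to zero.
Bao and Wang \cite{BW18,BW21} found an analogous system of $\Ui$-modules
\[
  \pi^\imath_{\lambda,\mu;\nu}: V^\imath(\lambda+\tau\nu,\mu+\nu) \to V^\imath(\lambda,\mu),
\]
indexed by dominant weights, and equipped its terms with $\imath$canonical bases.
They showed that the transition maps respect these bases asymptotically, which is enough to define the $\imath$canonical basis of the modified algebra $\Uidot$.

\subsection{Stability conjecture}
The stability conjecture \cite[Remark 6.18]{BW18} predicts that, for suitable parameters, this compatibility holds for all dominant weights.
Watanabe proved it for the locally finite types, that is, when $I_\bullet \cup \{i,\tau i\}$ is of finite type for every $i \in I$.

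His proof is spread over two papers, which follow his treatment of the quasi-split locally finite types by $\imath$crystals \cite{W21}.
In \cite{W23}, he reduces the conjecture to a statement about the homomorphism from a highest weight module $V(\lambda)$ onto the trivial $\Ui$-module.
He then checks that statement separately for each of the eight irreducible finite types of real rank one.
In \cite{W23b}, he deduces the locally finite case from those eight.
Meereboer \cite{Mee25} has since treated other one-dimensional modules in finite type, with Watanabe's theorem as an input.
We know of no earlier proof of that theorem which avoids the rank one computations, and of no proof of the conjecture for all types.

\subsection{Results}
We prove the conjecture for every admissible pair (Theorem \ref{thm: main}).

Let $f: V(\lambda) \to \Qq$ be a homomorphism to the trivial $\Ui$-module with $f(v_\lambda)=1$, and let $\cL$ be the crystal lattice of $V(\lambda)$.
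The task is to show that, at $q=\infty$, the form $f$ vanishes on all weight spaces of $\cL$ but the highest.
The idea is to bound $f$ on $F_i\cL$, which is larger than $\tilde F_i\cL$.
Apart from two easy kinds of vertices $i$, we have
\[
  f(F_i\cL) \subseteq f(K_{\tau i}^{-1}E_{\tau i}\cL) \subseteq q^{-1}f(\cL) + f(F_{\tau i}\cL).
\]
The first inclusion expresses that $f$ kills the image of the generator $B_i$ of $\Ui$, and the second is a fact about $\mathfrak{sl}_2$-strings.
The right-hand side involves only vectors closer to the top of $V(\lambda)$, so induction applies.
This argument (Subsection \ref{subsect: estimate}) is the new ingredient.
It replaces both the reduction to real rank one and the eight computations.

The remaining steps follow Watanabe's plan.
The construction of $f$ from a Verma module is a variant of \cite[Section 3.3]{W23b}.
The factorization of $\pi^\imath_{\lambda,\mu;\nu}$ through a $\bU$-module homomorphism $\phi$, and the criterion for a map to be based, come from \cite{W23}.
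We shorten this part by using $\phi$ only at $q=\infty$, so that its compatibility with canonical bases need not be proved.
All these steps are proved below, and no result of \cite{W21,W23,W23b} is assumed.

\subsection{Organization}
Sections \ref{sect: qg} and \ref{sect: qsp} set up notation, state the results that we quote, and prove three elementary lemmas.
The conjecture is formulated in Subsection \ref{subsect: conj} and proved in Section \ref{sect: proof}.

\section{Quantum groups and crystal bases}\label{sect: qg}
This section collects what we need about $\bU$.
The conventions are those of \cite{Lus93}.

\subsection{Quantum groups}
Let $I$ be a Cartan datum with Cartan matrix $(a_{i,j})$, symmetrizing integers $d_i>0$, and Weyl group $W$.
Fix a root datum $(Y,X,\langle,\rangle)$ with linearly independent simple coroots $h_i \in Y$ and linearly independent simple roots $\alpha_i \in X$.
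Write $X^+$ for the set of dominant weights.
The root lattice carries the $W$-invariant symmetric form $(\alpha_i|\alpha_j) = d_ia_{i,j}$.

The quantum group $\bU$ is generated over $\Qq$ by $E_i,F_i,K_h$ ($i \in I$, $h \in Y$).
Put $q_i := q^{d_i}$, $K_i := K_{d_ih_i}$, and $[n]_i := (q_i^n-q_i^{-n})/(q_i-q_i^{-1})$.
The counit is denoted by $\epsilon$, and the comultiplication is
\[
  \Delta(E_i) = E_i \otimes 1 + K_i \otimes E_i, \quad
  \Delta(F_i) = 1 \otimes F_i + F_i \otimes K_i^{-1}, \quad
  \Delta(K_h) = K_h \otimes K_h.
\]
Let $\cA := \mathbb{Z}[q,q^{-1}]$.
The divided powers $E_i^{(n)}$ and $F_i^{(n)}$ generate the integral forms ${}_\cA\bU^\pm$ of $\bU^\pm$, and ${}_\cA\dot{\bU} = \sum_{\mu \in X} {}_\cA\bU^-\,{}_\cA\bU^+ 1_\mu$ is the integral form of the modified quantum group.

A weight module is \emph{integrable} if every $E_i$ and $F_i$ acts locally nilpotently.
On such a module, Lusztig's operator $T_i = T''_{i,1}$ sends a vector $v$ of weight $\mu$ to the vector
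\begin{equation}\label{eq: T}
  T_i v = \sum_{-a+b-c = \langle h_i,\mu \rangle} (-1)^b q_i^{b-ac} E_i^{(a)}F_i^{(b)}E_i^{(c)} v
\end{equation}
of weight $s_i\mu$.
The resulting invertible operators $T_w$ ($w \in W$) and the automorphisms $T_w$ of $\bU$ satisfy $T_w(xv) = T_w(x)T_w(v)$; see \cite[5.2.1 and 37.1.2]{Lus93}.

For $\lambda \in X^+$, let $M(\lambda)$ be the Verma module with highest weight vector $m_\lambda$.
Its quotient by the submodule generated by the singular vectors $F_i^{\langle h_i,\lambda \rangle+1}m_\lambda$ is the simple integrable module $V(\lambda)$.
We write $v_{w\lambda}$ for the canonical basis element of $V(\lambda)$ of weight $w\lambda$, and we identify $V(0)$ with $\Qq$.

\subsection{Crystal bases}
Crystal bases $(\cL,\cB)$ are taken over the ring $\Ainf$ of rational functions with no pole at $q=\infty$.
Thus $\cB$ is a basis of $\cL/q^{-1}\cL$.
We use the following facts from \cite[Section 2]{Kas91}.
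\begin{itemize}
  \item The vectors $\tilde F_{i_1} \cdots \tilde F_{i_r}v_\lambda$ span the crystal lattice $\cL(\lambda)$ of $V(\lambda)$, and their nonzero classes form $\cB(\lambda)$.
  \item The tensor product of two crystal bases is a crystal base.
  \item (Uniqueness.) Let $M$ be a submodule of $V(\lambda) \otimes V(\mu)$ with a crystal base. Then there is an isomorphism $M \simeq \bigoplus_k V(\eta_k)$ which carries this base to $\bigoplus_k (\cL(\eta_k),\cB(\eta_k))$.
  \item (Strings.) For each $i \in I$, a crystal lattice $\cL$ is the $\Ainf$-span of the vectors $F_i^{(a)}u = \tilde F_i^a u$, where $a \geq 0$ and $u \in \cL$ is a weight vector with $E_iu=0$.
\end{itemize}

\begin{lem}\label{lem: sl2}
  Let $\cL = \bigoplus_\mu \cL_\mu$ be a crystal lattice of an integrable module.
  For all $i \in I$ and $\mu \in X$, the following hold.
  \begin{enumerate}
    \item\label{sl2: F} $\tilde F_i\cL_\mu \subseteq F_i\cL_\mu$.
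    \item\label{sl2: B} $\tilde F_i\cL_\mu \subseteq (F_i + q_i^{-1}E_iK_i^{-1})\cL_\mu + q^{-1}\cL_{\mu+\alpha_i}$.
    \item\label{sl2: E} $K_i^{-1}E_i\cL_\mu \subseteq q^{-1}\cL_{\mu+\alpha_i} + F_i\cL_{\mu+2\alpha_i}$.
    \item\label{sl2: T} $T_i^{-1}\cL_\mu \subseteq q_i^{\langle h_i,\mu \rangle}\cL_{s_i\mu}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $u \in \cL$ be a weight vector with $E_iu=0$, and put $u_k := F_i^{(k)}u$ and $u_{-1} := 0$.
  It suffices to test each inclusion on a nonzero $u_a$ of weight $\mu$.
  The string is then $u_0,\dots,u_{a+b}$, where $b \geq 0$ and $b-a = \langle h_i,\mu \rangle$.
  Write $\sim$ for equality up to a unit of $\Ainf$, so that $[n]_i \sim q_i^{n-1}$ for $n \geq 1$.
  We have
  \[
    F_iu_a = [a+1]_i u_{a+1} \sim q_i^a u_{a+1}, \qquad
    K_i^{-1}E_iu_a = q_i^{a-b-2}[b+1]_i u_{a-1} \sim q_i^{a-2}u_{a-1}.
  \]
  The first formula gives \eqref{sl2: F}.
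  Since $q_i^{-1}E_iK_i^{-1} = q_iK_i^{-1}E_i$, we also get
  \[
    [a+1]_i^{-1}(F_i + q_i^{-1}E_iK_i^{-1})u_a - u_{a+1} \sim q_i^{-1}u_{a-1},
  \]
  which gives \eqref{sl2: B}.
  Up to a unit, $K_i^{-1}E_iu_a$ equals $0$ if $a=0$, equals $q_i^{-1}u_0$ if $a=1$, and equals $F_iu_{a-2}$ if $a \geq 2$.
  This is \eqref{sl2: E}.
  Finally, \eqref{sl2: T} follows from the formula \cite[Propositions 5.2.2 and 5.2.3]{Lus93}
  \[
    T_i^{-1}u_a = (-1)^a q_i^{-a(b+1)}u_b = q_i^{b-a} \cdot (-1)^a q_i^{-b(a+1)}u_b. \qedhere
  \]
\end{proof}

\subsection{Based maps}
\begin{defi}
  A linear map between vector spaces with given bases is \emph{based} if it sends each basis element to a basis element or to zero, and no two basis elements have the same nonzero image.
  Given the first condition, the second says that the kernel is spanned by basis elements.

  A linear map $g: M \to N$ between modules with crystal bases is \emph{based at infinity} if $g(\cL_M) \subseteq \cL_N$ and the induced map $\cL_M/q^{-1}\cL_M \to \cL_N/q^{-1}\cL_N$ is based with respect to $\cB_M$ and $\cB_N$.
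\end{defi}

Both properties are preserved by composition.
Let $V(-\lambda)$ be the simple module with lowest weight vector $v_{-\lambda}$, for $\lambda \in X^+$.
We need Lusztig's stability theorem only in finite type and only at $q=\infty$.

\begin{thm}[{\cite[23.3.6, 24.3.3, 25.1.5 and 25.1.10]{Lus93}}]\label{thm: Lusztig}
  Let $\lambda,\mu,\nu \in X^+$.
  The vector $v_{-\lambda} \otimes v_\mu$ generates $V(-\lambda) \otimes V(\mu)$.
  There is a $\bU$-module homomorphism
  \[
    V(-\lambda-\nu) \otimes V(\mu+\nu) \to V(-\lambda) \otimes V(\mu), \quad
    v_{-\lambda-\nu} \otimes v_{\mu+\nu} \mapsto v_{-\lambda} \otimes v_\mu,
  \]
  and it is based at infinity.
\end{thm}

\section{Quantum symmetric pairs and $\imath$canonical bases}\label{sect: qsp}
Here we choose the parameters, review the construction of Bao and Wang, and formulate their conjecture.

\subsection{Admissible pairs}
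Let $I_\bullet \subseteq I$ be of finite type, and put $I_\circ := I \setminus I_\bullet$.
Let $\wb$ be the longest element of the Weyl group of $I_\bullet$, and let $2\rho_\bullet$ and $2\rho_\bullet^\vee$ be the sums of its positive roots and coroots.
Let $\tau$ be an automorphism of the Cartan datum with $\tau^2=1$ and $\tau(I_\bullet) = I_\bullet$; in particular $d_{\tau i} = d_i$.
We assume that $(I_\bullet,\tau)$ is \emph{admissible}:
\[
  \wb\alpha_j = -\alpha_{\tau j} \ \text{ for } j \in I_\bullet, \qquad
  \langle 2\rho_\bullet^\vee,\alpha_i \rangle \in 2\mathbb{Z} \ \text{ for } i = \tau i \in I_\circ.
\]
As usual, $\tau$ is assumed to extend to involutions of $X$ and $Y$ which preserve the pairing and satisfy $\tau\alpha_i = \alpha_{\tau i}$ and $\tau h_i = h_{\tau i}$.
They commute with $\wb$.
Put
\begin{gather*}
  X^\imath := X/(1+\wb\tau)X, \qquad Y^\imath := \{ h \in Y \mid \wb\tau h = -h \}, \\
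  \Is := \{ i \in I_\circ \mid \tau i = i \text{ and } a_{i,j}=0 \text{ for all } j \in I_\bullet \},
\end{gather*}
and write $\overline{\lambda} \in X^\imath$ for the class of $\lambda \in X$.
For $i \in I_\circ$, put
\[
  c_i := \langle h_i,\wb\alpha_{\tau i} \rangle, \qquad N_i := -c_i - \langle h_i,2\rho_\bullet \rangle.
\]
These integers are constant on $\tau$-orbits.
We have $h_j \in Y^\imath$ for $j \in I_\bullet$, and
\begin{equation}\label{eq: Yi}
  h_i - \wb h_{\tau i} \in Y^\imath, \quad \langle h_i - \wb h_{\tau i},\alpha_i \rangle = 2-c_i \quad \text{ for } i \in I_\circ.
\end{equation}

Apart from the inequality $c_i \leq 1$, the next lemma serves only to show that our parameters exist.

\begin{lem}\label{lem: roots}
  Let $i \in I_\circ \setminus \Is$.
  \begin{enumerate}
    \item\label{roots: ineq} We have $c_i \leq 1$ and $N_i \geq 0$.
    \item\label{roots: zero} If $\tau i \neq i$ and $c_i=0$, then $a_{i,j}=0$ for all $j \in I_\bullet$.
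    \item\label{roots: even} If $\tau i = i$, then $d_iN_i$ is even.
  \end{enumerate}
\end{lem}

\begin{proof}
  Write $\gamma := \wb\alpha_i - \alpha_i = \sum_{j \in I_\bullet} n_j\alpha_j$.
  Then $\tau\gamma = -\wb\gamma = \gamma$, so $\wb\alpha_{\tau i} = \alpha_{\tau i}+\gamma$.
  As $\wb$ is an isometry and $\wb\rho_\bullet = -\rho_\bullet$, we get
  \[
    d_ic_i = d_ia_{i,\tau i} - \tfrac12(\gamma|\gamma), \qquad
    d_i\langle h_i,2\rho_\bullet \rangle = -\tfrac12(\gamma|2\rho_\bullet) = -\sum_j d_jn_j.
  \]
  If $i$ has a neighbour in $I_\bullet$, then $\langle h_i,2\rho_\bullet \rangle \leq -1$.
  Hence $\gamma \neq 0$, and $c_i < a_{i,\tau i}$ because $I_\bullet$ is of finite type.
  Otherwise $\gamma=0$ and $\tau i \neq i$, so $-N_i = c_i = a_{i,\tau i} \leq 0$.
  This proves \eqref{roots: ineq} and \eqref{roots: zero}.

  If $\tau i = i$, then
  \[
    d_iN_i = -2d_i + \sum_j d_jn_j(n_j+1) + \sum_{\{j,k\},\ j \neq k} n_jn_k(\alpha_j|\alpha_k).
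  \]
  The pairs $\{j,k\}$ which contribute an odd term to the last sum are the edges of a subgraph of the Dynkin diagram of $I_\bullet$, hence of a forest.
  Every vertex $j$ has even degree in it, since $(\alpha_j|\gamma) = -2(\alpha_j|\alpha_i)$ is even.
  Such a forest has no edges, and \eqref{roots: even} follows.
\end{proof}

In a module of highest weight $\lambda$, the \emph{depth} of the weight $\lambda - \sum_{i \in I} n_i\alpha_i$ is $\sum_{i \in I_\circ} n_i$.
In $V(\lambda) \otimes V(\mu)$, depth is measured in the same way from $\lambda+\mu$.
The action of $\wb$ on weights preserves depth.

\subsection{Quantum symmetric pairs}
We set the parameters $\kappa_i$ of \cite{BW18,BW21,W23b} equal to zero.
The conditions imposed on the parameters $(\varsigma_i)_{i \in I_\circ}$ in \cite{BW18,W23b}, which imply those of \cite{BW21}, read
\begin{equation}\label{eq: param}
  \varsigma_i \in \pm q^{\mathbb{Z}}, \qquad
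  \varsigma_i\varsigma_{\tau i} = (-1)^{\langle 2\rho_\bullet^\vee,\alpha_i \rangle} q_i^{N_i}, \qquad
  \varsigma_i = \varsigma_{\tau i} \ \text{ if } c_i=0.
\end{equation}
\emph{From now on, we fix parameters which satisfy \eqref{eq: param} and}
\begin{equation}\label{eq: good}
  \varsigma_i = q_i^{-1} \ \text{ for } i \in \Is, \qquad
  \varsigma_i^{-1} \in \Ainf \ \text{ for } i \in I_\circ \setminus \Is.
\end{equation}
They exist by Lemma \ref{lem: roots}.
Indeed, $N_i=-2$ for $i \in \Is$.
At the other fixed points of $\tau$ in $I_\circ$, take $\varsigma_i = q^{d_iN_i/2}$.
On an orbit of size two, take the values $1$ and $(-1)^{\langle 2\rho_\bullet^\vee,\alpha_i \rangle}q_i^{N_i}$ in either order; both equal $1$ when $c_i=0$.
The parameters used in \cite{W23,W23b} satisfy \eqref{eq: good}.

Put $B_j := F_j$ for $j \in I_\bullet$, and
\[
  B_i := F_i + \varsigma_i T_{\wb}(E_{\tau i})K_i^{-1} \quad \text{ for } i \in I_\circ.
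\]
Then $\epsilon(B_i)=0$ for all $i$, and $B_i = F_i + q_i^{-1}E_iK_i^{-1}$ for $i \in \Is$.
Let $\mathbf{R}$ be the subalgebra generated by $E_j$ ($j \in I_\bullet$) and $K_h$ ($h \in Y^\imath$).
The \emph{$\imath$quantum group} $\Ui$ is generated by $\mathbf{R}$ and all the $B_i$.
For a word $J = (i_1,\dots,i_r)$ in $I$, write $F_J := F_{i_1} \cdots F_{i_r}$ and $B_J := B_{i_1} \cdots B_{i_r}$.
Fix a set $\mathcal{J}$ of words such that $(F_J)_{J \in \mathcal{J}}$ is a basis of $\bU^-$.

\begin{prop}[{\cite[Propositions 5.2 and 6.2]{Kol14}}]\label{prop: Kolb}
  We have $\Delta(\Ui) \subseteq \Ui \otimes \bU$ and $\Ui = \sum_{J \in \mathcal{J}} B_J\mathbf{R}$.
\end{prop}

The modified algebra $\Uidot$ is spanned by the elements $x1_\zeta$ with $x \in \Ui$ and $\zeta \in X^\imath$.
Such an element acts on a vector of weight $\mu$ as $\delta_{\zeta,\overline{\mu}}\,x$.
The integral form ${}_\cA\Uidot$ consists of the elements whose left action preserves ${}_\cA\dot{\bU}$.

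Let $\psi^\imath$ be the bar-involution of $\Ui$; it sends $q$ to $q^{-1}$.
It exists for every admissible pair by \cite[Corollary 4.2]{Kol22}.
As noted in \cite{W23b}, this makes unnecessary the bound on the Cartan integers which \cite{BW21} assumes in order to have $\psi^\imath$.

\subsection{$\imath$Canonical bases}
For $\lambda,\mu \in X^+$, put
\[
  v^\imath_{\lambda,\mu} := v_{\wb\lambda} \otimes v_\mu, \qquad
  V^\imath(\lambda,\mu) := \bU v^\imath_{\lambda,\mu} \subseteq V(\lambda) \otimes V(\mu).
\]
By Lemma \ref{lem: cyclic} below, this is also the $\Ui$-submodule generated by $v^\imath_{\lambda,\mu}$.
The following theorem lists the parts of Bao and Wang's construction that we use.

\begin{thm}[{\cite{BW21}}]\label{thm: BW}
  Let $M := V^\imath(\lambda,\mu)$ and $v := v^\imath_{\lambda,\mu}$.
  \begin{enumerate}
    \item\label{BW: sub} A subset of the canonical basis of $V(\lambda) \otimes V(\mu)$ is an $\cA$-basis of ${}_\cA M := {}_\cA\dot{\bU}v$.
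    In particular, the crystal base of $V(\lambda) \otimes V(\mu)$ restricts to a crystal base $(\cL_M,\cB_M)$ of $M$.
    \item\label{BW: div} For $i \in I_\circ$, $n \geq 0$ and $\zeta \in X^\imath$, there is an element $B^{(n)}_{i,\zeta} \in {}_\cA\Uidot 1_\zeta$ such that
    \[
      B^{(n)}_{i,\zeta}1_\eta \in F_i^{(n)}1_\eta + \sum_{a<n} F_i^{(a)}\,{}_\cA\bU^+1_\eta \quad \text{ whenever } \overline{\eta} = \zeta.
    \]
    \item\label{BW: basis} The $\imath$canonical basis $\mathbf{B}^\imath(\lambda,\mu)$ is an $\cA$-basis of ${}_\cA M$ and an $\Ainf$-basis of $\cL_M$ which lifts $\cB_M$.
    Its elements are fixed by an involution $\psi^\imath$ of $M$ such that $\psi^\imath(xv) = \psi^\imath(x)v$ for $x \in \Ui$.
    \item\label{BW: limit} The $\imath$canonical basis $\dot{\mathbf{B}}^\imath$ of $\Uidot$ is a union of bases $\dot{\mathbf{B}}^\imath_\zeta$ of the spaces $\Uidot 1_\zeta$.
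    Let $S \subseteq \dot{\mathbf{B}}^\imath_\zeta$ be finite, where $\zeta = \overline{\wb\lambda+\mu}$.
    If all $\langle h_i,\nu \rangle$ are large enough, then $x \mapsto xv^\imath_{\lambda+\tau\nu,\mu+\nu}$ maps $S$ injectively into $\mathbf{B}^\imath(\lambda+\tau\nu,\mu+\nu)$.
  \end{enumerate}
\end{thm}

Part \eqref{BW: sub} is Theorem 2.2 of \cite{BW21} and its proof, which presents $M$ as a based quotient of some $V(-\lambda') \otimes V(\mu')$ with $v_{-\lambda'} \otimes v_{\mu'} \mapsto v$.
Part \eqref{BW: div} is Theorem 5.1 there, part \eqref{BW: basis} is Theorem 6.12 with Proposition 7.1(1), and part \eqref{BW: limit} is Theorem 7.2.
We record a standard consequence.

\begin{lem}\label{lem: cyclic}
  In the notation above, ${}_\cA M = {}_\cA\Uidot v$.
  In particular, $M = \Ui v$.
\end{lem}

\begin{proof}
  The inclusion $\supseteq$ holds by the definition of ${}_\cA\Uidot$.
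  The vector $v$ has depth $0$.
  Hence ${}_\cA M = {}_\cA\bU^-\,{}_\cA\bU^+v$ is spanned by the vectors $xv$, where $x$ is a monomial in the $F_i^{(n)}$ ($i \in I$) and $E_j^{(n)}$ ($j \in I_\bullet$).
  In $xv$, replace each $F_i^{(n)}$ with $i \in I_\circ$ by $B^{(n)}_{i,\zeta}$, where $\zeta$ is the class of the weight on which it acts.
  The result lies in ${}_\cA\Uidot v$.
  By Theorem \ref{thm: BW}\,\eqref{BW: div}, it differs from $xv$ by a sum of weight vectors of ${}_\cA M$ of smaller depth.
  Induction on depth completes the proof.
\end{proof}

\subsection{Stability conjecture}\label{subsect: conj}
For $\lambda,\mu,\nu \in X^+$, Bao and Wang consider the $\Ui$-module homomorphisms
\begin{align*}
  \pi^\imath_{\lambda,\mu;\nu} &: V^\imath(\lambda+\tau\nu,\mu+\nu) \to V^\imath(\lambda,\mu), & v^\imath_{\lambda+\tau\nu,\mu+\nu} &\mapsto v^\imath_{\lambda,\mu}, \\
  \dot\pi^\imath_{\lambda,\mu;\nu} &: \Uidot \to V^\imath(\lambda+\tau\nu,\mu+\nu), & x &\mapsto xv^\imath_{\lambda+\tau\nu,\mu+\nu}.
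\end{align*}
The first is unique by Lemma \ref{lem: cyclic}, and its existence will come out of our proof.

\begin{conj}[{\cite[Remark 6.18]{BW18}}]\label{conj: stability}
  For a suitable choice of parameters, all the maps $\pi^\imath_{\lambda,\mu;\nu}$ and $\dot\pi^\imath_{\lambda,\mu;\nu}$ are based with respect to the $\imath$canonical bases.
\end{conj}

\section{Stability of $\imath$canonical bases}\label{sect: proof}
We first construct the invariant form on $V(\lambda)$, then determine it at $q=\infty$, and finally deduce Conjecture \ref{conj: stability}.
The admissible pair is arbitrary throughout.

\subsection{Invariant forms}
A linear form $f$ on a weight $\bU$-module $V$ is \emph{invariant} if $f(xv) = \epsilon(x)f(v)$ for all $x \in \Ui$ and $v \in V$.
In other words, $f$ is a $\Ui$-module homomorphism to $V(0)$.
Taking $x = K_h$, we see that
\begin{equation}\label{eq: support}
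  f(V_\mu) \neq 0 \ \Longrightarrow \ \langle h,\mu \rangle = 0 \text{ for all } h \in Y^\imath.
\end{equation}

\begin{prop}[{{\it cf.}\ \cite[Section 3.3]{W23b}}]\label{prop: existence}
  Let $\lambda \in X^+$ with $\overline{\lambda} = \overline{0}$.
  Then $V(\lambda) = \Ui v_\lambda$, and $V(\lambda)$ has a unique invariant form $f_\lambda$ with $f_\lambda(v_\lambda)=1$.
\end{prop}

\begin{proof}
  In a highest weight module with highest weight vector $m$, the vector $B_Jm$ equals $F_Jm$ plus terms of smaller depth.
  Hence $\bU m = \Ui m$, which gives the first claim and uniqueness.
  For the same reason, $(B_Jm_\lambda)_{J \in \mathcal{J}}$ is a basis of $M(\lambda)$.
  Define a form $f$ on $M(\lambda)$ by $f(B_Jm_\lambda) := \epsilon(B_J)$.
  Since $\overline{\lambda} = \overline{0}$, the weight $\lambda$ vanishes on $Y^\imath$, so $\mathbf{R}$ acts on $m_\lambda$ through $\epsilon$.
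  By Proposition \ref{prop: Kolb}, we get $f(xm_\lambda) = \epsilon(x)$ for all $x \in \Ui$.
  Thus $f$ is invariant.

  Put $z_i := F_i^{\langle h_i,\lambda \rangle+1}m_\lambda$.
  As $\bU z_i = \Ui z_i$, the form $f$ descends to $V(\lambda)$ once $f(z_i)=0$ for all $i$.
  For $i \in I_\bullet$, this holds because $F_i \in \Ui$.
  For $i \in I_\circ \setminus \Is$, it follows from \eqref{eq: support}, \eqref{eq: Yi} and $c_i \leq 1$.
  For $i \in \Is$, the identity $f \circ B_i = 0$ gives $f(F_im_\lambda)=0$ and $f(F_i^{k+1}m_\lambda) \in \Qq f(F_i^{k-1}m_\lambda)$ for $k \geq 1$.
  So $f(F_i^km_\lambda)=0$ for odd $k$.
  Writing $\lambda = \nu+\wb\tau\nu$ with $\nu \in X$, we find that $\langle h_i,\lambda \rangle+1 = 2\langle h_i,\nu \rangle+1$ is odd, as required.
\end{proof}

\subsection{Invariant forms at $q=\infty$}\label{subsect: estimate}
In this subsection, we fix $\lambda \in X^+$ with $\overline{\lambda} = \overline{0}$, and write $f := f_\lambda$ and $\cL := \cL(\lambda)$.

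\begin{lem}\label{lem: exchange}
  For all $i \in I_\circ$ and $\mu \in X$, we have
  \[
    f(F_i\cL_\mu) \subseteq \varsigma_{\tau i}^{-1} f(K_{\tau i}^{-1}E_{\tau i}\cL_{\wb\mu}).
  \]
\end{lem}

\begin{proof}
  By \eqref{eq: support}, the left-hand side is zero unless
  \begin{equation}\label{eq: mu}
    \langle h,\mu \rangle = \langle h,\alpha_i \rangle \ \text{ for all } h \in Y^\imath,
  \end{equation}
  so we assume this.

  We have $f \circ T_j = f$ for $j \in I_\bullet$.
  Indeed, on a weight space of weight $\eta$ with $\langle h_j,\eta \rangle \neq 0$, both sides vanish by \eqref{eq: support}.
  If $\langle h_j,\eta \rangle = 0$, then $f$ kills all terms of \eqref{eq: T} except the one with $a=b=c=0$.
  Hence $f \circ T_{\wb} = f$.

  Let $v \in \cL_\mu$.
  From $f(B_iv)=0$ and $T_{\wb}(E_{\tau i})v = T_{\wb}(E_{\tau i}T_{\wb}^{-1}v)$, we obtain
  \begin{equation}\label{eq: exchange}
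    f(F_iv) = -\varsigma_i q_i^{-\langle h_i,\mu \rangle} f(E_{\tau i}T_{\wb}^{-1}v)
    = -\varsigma_i q_i^{c_i} f(K_{\tau i}^{-1}E_{\tau i}T_{\wb}^{-1}v).
  \end{equation}
  The second equality holds because, by \eqref{eq: mu} and \eqref{eq: Yi},
  \[
    \langle h_{\tau i},\wb\mu+\alpha_{\tau i} \rangle - \langle h_i,\mu \rangle = 2 - \langle h_i - \wb h_{\tau i},\mu \rangle = c_i.
  \]

  Take a reduced expression $\wb = s_{j_1} \cdots s_{j_r}$, and put $w_k := s_{j_1} \cdots s_{j_{k-1}}$.
  Applying Lemma \ref{lem: sl2}\,\eqref{sl2: T} to $j_1,\dots,j_r$ in turn gives $T_{\wb}^{-1}v \in q^e\cL_{\wb\mu}$, where
  \[
    e = \sum_{k=1}^r d_{j_k}\langle w_kh_{j_k},\mu \rangle
    = \sum_{k=1}^r (w_k\alpha_{j_k}|\alpha_i)
    = d_i\langle h_i,2\rho_\bullet \rangle.
  \]
  Here we used \eqref{eq: mu} for $w_kh_{j_k} \in Y^\imath$, and the fact that the $w_k\alpha_{j_k}$ are the positive roots of $I_\bullet$.
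  By \eqref{eq: param}, we have $\varsigma_iq_i^{c_i}q^e = \varsigma_iq_i^{-N_i} = \pm\varsigma_{\tau i}^{-1}$.
  The lemma now follows from \eqref{eq: exchange}.
\end{proof}

\begin{thm}\label{thm: estimate}
  We have $f(\cL_\mu) \subseteq q^{-1}\Ainf$ for every $\mu \neq \lambda$.
  In particular, $f$ is based at infinity.
\end{thm}

\begin{proof}
  Put $G_i := \tilde F_i$ for $i \in \Is$, and $G_i := F_i$ for all other $i \in I$.
  By Lemma \ref{lem: sl2}\,\eqref{sl2: F},
  \begin{equation}\label{eq: generation}
    \cL_\eta = \sum_{i \in I} \tilde F_i\cL_{\eta+\alpha_i} \subseteq \sum_{i \in I} G_i\cL_{\eta+\alpha_i} \quad \text{ for } \eta \neq \lambda.
  \end{equation}
  It therefore suffices to prove that
  \begin{equation}\label{eq: claim}
    f(G_i\cL_\mu) \subseteq q^{-1}\Ainf \quad \text{ for all } i \in I \text{ and all weights } \mu \text{ of } V(\lambda).
  \end{equation}

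  Let $\mu$ have depth $d \geq 0$, and assume \eqref{eq: claim} for all weights of smaller depth.
  By \eqref{eq: generation} and $f(v_\lambda)=1$, we then have $f(\cL_\eta) \subseteq \Ainf$ for all $\eta$ of depth less than $d$.

  If $i \in I_\bullet$, then $f \circ G_i = 0$.
  If $i \in \Is$, then Lemma \ref{lem: sl2}\,\eqref{sl2: B} and $f \circ B_i = 0$ give
  \[
    f(G_i\cL_\mu) \subseteq q^{-1}f(\cL_{\mu+\alpha_i}) \subseteq q^{-1}\Ainf.
  \]
  Finally, let $i \in I_\circ \setminus \Is$.
  Then $\tau i \in I_\circ \setminus \Is$ too, so $G_{\tau i} = F_{\tau i}$, and $\varsigma_{\tau i}^{-1} \in \Ainf$ by \eqref{eq: good}.
  Lemmas \ref{lem: exchange} and \ref{lem: sl2}\,\eqref{sl2: E} give
  \[
    f(G_i\cL_\mu) \subseteq f(K_{\tau i}^{-1}E_{\tau i}\cL_{\wb\mu})
    \subseteq q^{-1}f(\cL_{\wb\mu+\alpha_{\tau i}}) + f(G_{\tau i}\cL_{\wb\mu+2\alpha_{\tau i}}).
  \]
  The two weights on the right have depths $d-1$ and $d-2$, and a weight space of negative depth is zero.
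  Hence both summands lie in $q^{-1}\Ainf$.
\end{proof}

\subsection{Proof of the conjecture}
We begin by reducing the conjecture to a statement at $q=\infty$.

\begin{lem}[{{\it cf.}\ \cite[Lemma 3.3.1]{W23}}]\label{lem: criterion}
  Let $\lambda,\mu,\lambda',\mu' \in X^+$ satisfy $\overline{\wb\lambda'+\mu'} = \overline{\wb\lambda+\mu}$.
  Let $g: V^\imath(\lambda',\mu') \to V^\imath(\lambda,\mu)$ be a $\Ui$-module homomorphism with $g(v^\imath_{\lambda',\mu'}) = v^\imath_{\lambda,\mu}$.
  If $g$ is based at infinity, then it is based with respect to the $\imath$canonical bases.
\end{lem}

\begin{proof}
  We have $g(xv^\imath_{\lambda',\mu'}) = xv^\imath_{\lambda,\mu}$ for all $x$ in $\Ui$ or $\Uidot$.
  Hence $g$ commutes with $\psi^\imath$, and it respects the integral forms by Lemma \ref{lem: cyclic}.
  By Theorem \ref{thm: BW}\,\eqref{BW: basis}, its matrix entries in the $\imath$canonical bases lie in $\cA \cap \Ainf = \mathbb{Z}[q^{-1}]$ and are invariant under $q \mapsto q^{-1}$.
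  They are therefore constants, so the matrix of $g$ equals its value at $q=\infty$.
\end{proof}

Fix $\lambda,\mu,\nu \in X^+$, and put
\[
  M := V^\imath(\lambda+\tau\nu,\mu+\nu), \qquad N := V^\imath(\lambda,\mu), \qquad \xi := \nu+\wb\tau\nu.
\]
Let $v_M := v^\imath_{\lambda+\tau\nu,\mu+\nu}$ and $v_N := v^\imath_{\lambda,\mu}$; their weights differ by $\xi$.
We have $\langle h_j,\xi \rangle = 0$ for $j \in I_\bullet$.
For $i \in I_\circ$, the coroot $\wb h_i$ is positive, so $\langle h_i,\xi \rangle \geq 0$.
Thus $\xi \in X^+$ and $\overline{\xi} = \overline{0}$.

\begin{prop}[{{\it cf.}\ \cite[Section 3]{W23}}]\label{prop: phi}
  There is a $\bU$-module homomorphism $\phi: M \to V(\xi) \otimes N$ which sends $v_M$ to $v_\xi \otimes v_N$ and is based at infinity.
\end{prop}

\begin{proof}
  Let $\bU_\bullet$ be the quantum group of finite type generated by $E_j,F_j,K_{\pm h_j}$ ($j \in I_\bullet$).
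  For $\eta \in X^+$, the depth $0$ part of $V(\eta)$ is a simple $\bU_\bullet$-module with highest weight vector $v_\eta$ and lowest weight vector $v_{\wb\eta}$.
  The crystal base which it inherits is, by uniqueness, the one generated by either of these vectors.

  Let $M^0$ and $N^0$ be the depth $0$ parts of the tensor products containing $M$ and $N$.
  Since $\wb\tau\nu$ and $-\nu$ agree on the $h_j$ ($j \in I_\bullet$), Theorem \ref{thm: Lusztig} for $\bU_\bullet$ applies to them.
  It shows that $M^0 = \bU_\bullet v_M \subseteq M$ and $N^0 = \bU_\bullet v_N \subseteq N$.
  It also gives a $\bU_\bullet$-module homomorphism
  \[
    t: M^0 \to N^0, \quad v_M \mapsto v_N,
  \]
  which is based at infinity.
  This map lowers weights by $\xi$.

  By uniqueness of crystal bases, identify $M$ with $\bigoplus_k V(\eta_k)$ compatibly with crystal bases, and let $m_k \in M$ correspond to $v_{\eta_k}$.
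  We have $M = \bU^-M^0$, and $M^0$ is a sum of weight spaces of $M$.
  Hence each $m_k$ lies in $M^0$, and $M^0 = \sum_k \bU_\bullet m_k$.
  The vector $v_\xi \otimes t(m_k)$ has weight $\eta_k$.
  It is killed by $E_i$ for $i \in I_\bullet$ since $t$ is $\bU_\bullet$-linear, and for $i \in I_\circ$ since $E_iN^0=0$.
  As $V(\xi) \otimes N$ is integrable, there is a $\bU$-module homomorphism $\phi$ with $\phi(m_k) = v_\xi \otimes t(m_k)$ for all $k$.
  Because $\bU_\bullet$ acts on $v_\xi$ through $\epsilon$, we get
  \[
    \phi(m) = v_\xi \otimes t(m) \quad \text{ for all } m \in M^0.
  \]
  In particular, $\phi(v_M) = v_\xi \otimes v_N$, and $\phi|_{M^0}$ is based at infinity.

  The map $\phi$ commutes with the Kashiwara operators, and $(\cL_M,\cB_M)$ is generated from the $m_k$ by the $\tilde F_i$.
  So $\phi$ respects the crystal lattices and sends $\cB_M$ into $(\cB(\xi) \otimes \cB_N) \sqcup \{0\}$.
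  Suppose that $b,b' \in \cB_M$ have the same nonzero image.
  Write $b = \tilde F_{i_1} \cdots \tilde F_{i_r}b_0$ with $b_0$ of depth $0$, and put $b'_0 := \tilde E_{i_r} \cdots \tilde E_{i_1}b'$.
  Then $\phi(b'_0) = \phi(b_0) \neq 0$.
  Hence $b'_0$ is an element of $\cB_M$ of the same weight as $b_0$, so of depth $0$.
  It follows that $b'_0 = b_0$, and therefore $b' = b$.
\end{proof}

\begin{thm}\label{thm: main}
  Let the admissible pair be arbitrary.
  Let $\kappa_i=0$ for all $i \in I_\circ$, and let the $\varsigma_i$ satisfy \eqref{eq: param} and \eqref{eq: good}.
  Then $\pi^\imath_{\lambda,\mu;\nu}$ and $\dot\pi^\imath_{\lambda,\mu;\nu}$ are based for all $\lambda,\mu,\nu \in X^+$.
  In particular, Conjecture $\ref{conj: stability}$ holds.
\end{thm}

\begin{proof}
  Since $\Delta(\Ui) \subseteq \Ui \otimes \bU$, the map $f_\xi \otimes \mathrm{id}: V(\xi) \otimes N \to N$ is a $\Ui$-module homomorphism.
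  By Theorem \ref{thm: estimate}, it respects the crystal lattices.
  At $q=\infty$, it sends $b_1 \otimes b_2$ to $b_2$ if $b_1$ is the class of $v_\xi$, and to $0$ otherwise.
  Thus it is based at infinity, and by Proposition \ref{prop: phi} so is $(f_\xi \otimes \mathrm{id}) \circ \phi$.
  This composite sends $v_M$ to $v_N$, so it is $\pi^\imath_{\lambda,\mu;\nu}$.
  By Lemma \ref{lem: criterion}, it is based.

  As $\dot\pi^\imath_{\lambda,\mu;\nu} = \dot\pi^\imath_{\lambda+\tau\nu,\mu+\nu;0}$, it remains to treat the maps $\dot\pi^\imath_{\lambda,\mu;0}$.
  Such a map kills $\dot{\mathbf{B}}^\imath_\zeta$ unless $\zeta = \overline{\wb\lambda+\mu}$.
  For this $\zeta$, let $S \subseteq \dot{\mathbf{B}}^\imath_\zeta$ be finite, and choose $\nu$ as in Theorem \ref{thm: BW}\,\eqref{BW: limit}.
  The factorization
  \[
    \dot\pi^\imath_{\lambda,\mu;0} = \pi^\imath_{\lambda,\mu;\nu} \circ \dot\pi^\imath_{\lambda,\mu;\nu}
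  \]
  shows that $S$ is mapped into $\mathbf{B}^\imath(\lambda,\mu) \sqcup \{0\}$, and that no two of its elements have the same nonzero image.
  Since $S$ is arbitrary, $\dot\pi^\imath_{\lambda,\mu;0}$ is based.
\end{proof}

Watanabe states his result \cite[Theorem 4.3.1]{W23b} in terms of the trivial module, and it is quoted in \cite{Mee25} as a statement about $f_\lambda$.
Both formulations follow as well.

\begin{cor}\label{cor: trivial}
  Let $\lambda \in X^+$ with $\overline{\lambda} = \overline{0}$.
  \begin{enumerate}
    \item\label{cor: form} The homomorphism $f_\lambda: V(\lambda) \to V(0)$ is based with respect to the $\imath$canonical bases.
    \item\label{cor: vector} Suppose that the admissible pair is of locally finite type, and let $w \in V(\lambda)$ satisfy $\Ui w \simeq V(0)$.
    Then $cw \in v_\lambda + q^{-1}\cL(\lambda)$ for some $c \in \Qq^\times$.
  \end{enumerate}
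\end{cor}

\begin{proof}
  Since $V(\lambda) = V^\imath(0,\lambda)$, part \eqref{cor: form} follows from Theorem \ref{thm: estimate} and Lemma \ref{lem: criterion}.

  For \eqref{cor: vector}, let $\wp$ be the anti-involution of $\bU$ with $\wp(F_i) = q_i^{-1}E_iK_i^{-1}$ and $\wp(K_h) = K_h$.
  By \cite[19.1.2 and 19.3.3]{Lus93}, there is a symmetric form on $V(\lambda)$ with $(v_\lambda,v_\lambda)=1$ and $(xu,v) = (u,\wp(x)v)$, for which the canonical basis is orthonormal modulo $q^{-1}\Ainf$.
  In finite type, $\wp$ preserves $\Ui$ \cite[Proposition 4.6]{BW18}.
  Applying this to the subdiagrams $I_\bullet \cup \{i,\tau i\}$ shows the same in locally finite type.
  As $\epsilon \circ \wp = \epsilon$, the nonzero form $(w,\cdot)$ is invariant.
  By Proposition \ref{prop: existence}, we have $(cw,\cdot) = f_\lambda$ for some $c \in \Qq^\times$.
  Theorem \ref{thm: estimate} now gives $(cw-v_\lambda,\cL(\lambda)) \subseteq q^{-1}\Ainf$, that is, $cw-v_\lambda \in q^{-1}\cL(\lambda)$.
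\end{proof}

\begin{rem}
  We work with forms because a vector $w$ as in Corollary \ref{cor: trivial}\,\eqref{cor: vector} can exist only if $V(\lambda)$ is finite-dimensional: its component of greatest depth is killed by every $F_i$.
  In general, $f_\lambda$ is represented by a vector in the product of the weight spaces of $V(\lambda)$.
  Theorem \ref{thm: estimate} says that this vector is congruent to $v_\lambda$ modulo $q^{-1}\cL(\lambda)$ in every weight.
\end{rem}

\begin{thebibliography}{Mee25}

\bibitem[BW18]{BW18}
H. Bao and W. Wang, \emph{Canonical bases arising from quantum symmetric pairs}, Invent. Math. 213 (2018), 1099--1177.

\bibitem[BW21]{BW21}
H. Bao and W. Wang, \emph{Canonical bases arising from quantum symmetric pairs of Kac-Moody type}, Compos. Math. 157 (2021), 1507--1537.

\bibitem[Kas91]{Kas91}
M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991), 465--516.

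\bibitem[Kol14]{Kol14}
S. Kolb, \emph{Quantum symmetric Kac-Moody pairs}, Adv. Math. 267 (2014), 395--469.

\bibitem[Kol22]{Kol22}
S. Kolb, \emph{The bar involution for quantum symmetric pairs -- hidden in plain sight}, Contemp. Math. 780, Amer. Math. Soc., 2022, 69--77.

\bibitem[Let99]{Let99}
G. Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra 220 (1999), 729--767.

\bibitem[Lus92]{Lus92}
G. Lusztig, \emph{Canonical bases in tensor products}, Proc. Nat. Acad. Sci. U.S.A. 89 (1992), 8177--8179.

\bibitem[Lus93]{Lus93}
G. Lusztig, \emph{Introduction to Quantum Groups}, Progr. Math. 110, Birkh\"auser, 1993.

\bibitem[Mee25]{Mee25}
S. Meereboer, \emph{Based morphisms for characters of quantum symmetric pairs}, arXiv:2510.17655.

\bibitem[W21]{W21}
H. Watanabe, \emph{Crystal bases of modified $\imath$quantum groups of certain quasi-split types}, arXiv:2110.07177.

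\bibitem[W23a]{W23}
H. Watanabe, \emph{Stability of $\imath$canonical bases of irreducible finite type of real rank one}, Represent. Theory 27 (2023), 1--29.

\bibitem[W23b]{W23b}
H. Watanabe, \emph{Stability of $\imath$canonical bases of locally finite type}, arXiv:2306.12199.

\end{thebibliography}

\end{document}
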